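# Simple groups that are products of three cyclic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every countable group is embedded in a simple $2$-generated group in which each element has a unique expression $a^ib^jc^k$. Such a group may be chosen $2$-boundedly simple, with solvable word problem and with a free non-cyclic subgroup. The number $3$ of cyclic factors is the least possible, and with three factors the constant $2$ of bounded simplicity is the least possible.

**Contents**

1. Introduction
2. Relatively hyperbolic groups
3. Condition $\mathcal A$
4. Polygon extensions
5. Estimating lemmas
6. Lemma about deep fillings
7. Inductive Lemma 1
8. Inductive Lemma 2
9. Proof of Theorem 1
10. Proof of Theorem 2

## 1. Introduction

**Definition.** A group is *$m$-boundedly generated* if it is the product $C_1\cdots C_m$ of $m$ cyclic subgroups.

The classical examples are arithmetic groups such as $SL_n(\mathbb Z)$, $n\ge3$ [CK]. These have many finite quotients, and so are far from simple.

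**Definition.** A group is *$m$-boundedly simple* if, whenever $g,h\ne1$, the element $h$ is a product of at most $m$ conjugates of $g^{\pm1}$.

The starting point of this paper is the following result, obtained by means of diagrams with selection.

**Theorem (Muranov [M1]).** *Some infinite simple $2$-generated group is $27$-boundedly generated; in fact all its elements have the form $x_1^n\cdots x_{27}^n$ for fixed $x_1,\dots,x_{27}$. Some $2$-generated group with solvable word problem and with a free non-cyclic subgroup is $14$-boundedly simple.*

I know of no earlier bound below $27$ for an infinite simple group. In [M2], Muranov answered a question of Bludov (Kourovka Notebook, 13.11). For every $n\ge63$ he constructed a torsion-free group that is not virtually polycyclic and whose elements have unique expressions $a_1^{k_1}\cdots a_n^{k_n}$. He also noted that no such group exists for $n\le2$.

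More is known about bounded simplicity. Osin [O5] embedded every countable torsion-free group in a $2$-generated group with two conjugacy classes, and such a group is $1$-boundedly simple. Minasyan [Mi] constructed $2$-boundedly simple groups with any finite number $n\ge3$ of conjugacy classes. Gal and Gismatullin [GG] proved bounded simplicity of various Thompson-like groups. None of these results concerns bounded generation.

**Theorem 1.** *Let $H$ be a countable group. There exist a simple group $G$ containing $H$ and elements $a,b,c,d_1,\dots,d_4\in G$ such that:*

1. *every element of $G$ equals $a^ib^jc^k$ for exactly one $(i,j,k)\in\mathbb Z^3$;*
2. *every element of $G$ equals $d_1^nd_2^nd_3^nd_4^n$ for some natural $n$;*
3. *$G$ is generated by $a$ and $b$;*
4. *if $g,h\in G$ are nontrivial, then $h$ is a product of at most four conjugates of $g$, and of two conjugates if $g$ has infinite order.*

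*If $H$ is torsion-free, $G$ may be chosen torsion-free. If $H$ is hyperbolic, $G$ may in addition be chosen with solvable word problem.*

Taking $H$ free of rank $2$ gives the following.

**Corollary.** *There is a torsion-free $2$-generated group, with solvable word problem and with a free non-cyclic subgroup, which is both $3$-boundedly generated and $2$-boundedly simple.*

Neither constant in the Corollary can be lowered.

**Theorem 2.** *An infinite simple group is not $2$-boundedly generated. An infinite $3$-boundedly generated group is not $1$-boundedly simple; in particular, it has more than two conjugacy classes.*

The first assertion is immediate from Itô's theorem [I] and is stated only for comparison.

*Remark 1.1.* If $G$ is as in the Corollary and satisfies (1), the groups $G\times\mathbb Z^{n-3}$ answer Bludov's question negatively for all $n\ge3$. This is the whole possible range.

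*Remark 1.2.* Two questions are not settled here. One is whether three elements can suffice in (2), where the exponents are equal. The other is whether an infinite group with two conjugacy classes can be a product of four cyclic subgroups.

As in [M1, M2], relations $a^nb^nc^n=g$ with large $n$ are imposed one after another. As in [O5], the final group is a direct limit of relatively hyperbolic groups. The difficulty is that a piece of such a relator can occupy almost a third of it, so the usual small cancellation conditions fail.

For this reason each relation is imposed in two steps. First, letters $t_1,t_2,t_3$ commuting with $a,b,c$ respectively are adjoined, subject to $t_1t_2t_3=g$. This extension is controlled by a triangle of groups in the sense of Gersten and Stallings [St]. Second, the letters are identified with $a^n,b^n,c^n$ by the Dehn filling of Osin [O4] and Groves–Manning [GM]. The main point is a condition $\mathcal A$ that makes the triangle hyperbolic, with angles $\pi/5,\pi/5,\pi/2$, and that survives both steps.

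## 2. Relatively hyperbolic groups

Let $\mathcal P$ be a finite family of subgroups of a group $G$. A *finite relative presentation* consists of a finite set $X\subset G$ and a finite set $\mathcal R$ of words in the alphabet
$$X^{\pm1}\sqcup\bigsqcup_{P\in\mathcal P}(P\setminus\{1\})$$
such that $G$ is the quotient of $F(X)*(*_{P\in\mathcal P}P)$ by the normal closure of $\mathcal R$. The *area* of a word $W$ trivial in $G$ is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product equals $W$ in this free product.

The group $G$ is *hyperbolic relative to* $\mathcal P$ if $\operatorname{Area}(W)\le K|W|$ for some *isoperimetric constant* $K$. This property does not depend on the finite relative presentation [O1].

Consider the Cayley graph of $G$ in the above alphabet. An edge labelled by a letter of $P$ is a *$P$-edge*; it lies in a left coset of $P$. It is *isolated* in a closed path if no other $P$-edge of that path lies in the same coset. For $x\in P$, let $\|x\|\le\infty$ be its word length with respect to the finitely many letters of $P$ occurring in $\mathcal R$. Let $M$ bound the lengths of the words in $\mathcal R$.

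The following known facts will be used. In all of them, $G$ is hyperbolic relative to $\mathcal P$.

**(R1)** [O1, Proposition 2.36] For $P,Q\in\mathcal P$ and $u\in G$, the group $P\cap uQu^{-1}$ is finite unless $P$ and $Q$ are the same member and $u\in P$.

**(R2)** [O2, Theorem 1.5, Corollary 1.7; O1, Theorem 2.40] Relative hyperbolicity persists if a finite subgroup is added to $\mathcal P$, or if a member that is a hyperbolic group is deleted. An element of infinite order that is not conjugate into a member of $\mathcal P$ lies in a virtually cyclic subgroup that may be added to $\mathcal P$. Consequently, given a finite set $S\subset G$, one can enlarge $\mathcal P$ by finitely many virtually cyclic subgroups so that each element of $S$ is conjugate into a member.

**(R3)** [O3; D] Let $Q\in\mathcal P$ be finitely generated. An HNN extension identifying $Q$ with a subgroup of a conjugate of another member is hyperbolic relative to $\mathcal P\setminus\{Q\}$. If $Q\le\hat Q$, then $G*_Q\hat Q$ is hyperbolic relative to $\mathcal P$ with $Q$ replaced by $\hat Q$. A free product of relatively hyperbolic groups is hyperbolic relative to the union of the families.

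**(R4)** [O1, Lemma 2.27, Theorem 1.7; see also O4, §2 and AGM, §2] If $x_1,\dots,x_k$ label isolated $P$-edges of a closed path of length $l$, then $\sum\|x_i\|\le MKl$. The Cayley graph is $\delta$-hyperbolic, where $\delta$ depends only on $K$ and $M$.

Given normal subgroups $N_P\lhd P$, the *filling* $\bar G$ is the quotient of $G$ by the normal closure of their union. A statement holds for all *sufficiently deep* fillings if it holds whenever all $N_P$ avoid a certain finite set of nontrivial elements.

**(R5)** [O4, Theorem 1.1, Lemma 5.3; see also AGM, §2] Let $S\subset G$ be finite. For all sufficiently deep fillings, the set $S$ and the groups $\bar P=P/N_P$ map injectively to $\bar G$, and $\bar G$ is hyperbolic relative to the groups $\bar P$. Moreover, the induced relative presentation of $\bar G$ has an isoperimetric constant independent of the filling.

## 3. Condition $\mathcal A$

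For subgroups $P,Q\le G$, the *coset graph* $\Gamma(P,Q)$ has vertex set $G/P\sqcup G/Q$ and, for each $u\in G$, an edge joining $uP$ to $uQ$. Its girth $\operatorname{gir}(P,Q)$ is the least length $2k$ of a relation
$$x_1y_1\cdots x_ky_k=1,\qquad x_i\in P\setminus\{1\},\quad y_i\in Q\setminus\{1\},$$
and is infinite if there is no such relation.

**Definition.** A group $G$ with subgroups $H,A,B,C,D_1,\dots,D_4$ satisfies the *condition $\mathcal A$* if the following hold:

- **$\mathcal A_1$.** $G$ is hyperbolic relative to these eight subgroups.
- **$\mathcal A_2$.** $\operatorname{gir}(A,B)\ge10$, $\operatorname{gir}(B,C)\ge10$, and $\operatorname{gir}(D_1,D_2)\ge6$.
- **$\mathcal A_3$.** No nontrivial element of $C$ is conjugate to an element of the set $AB$, and no nontrivial element of $A$ is conjugate to an element of the set $BC$.

Fix a countable group $H$.

**Definition.** An *admissible group* is a countable group containing $H$, with marked elements $a,b,c,d_1,\dots,d_4$ of infinite order, such that $\mathcal A$ holds for $H$ and the cyclic subgroups $A,B,C,D_1,\dots,D_4$ generated by these elements. A *morphism* of admissible groups is a homomorphism that is the identity on $H$ and preserves the marked elements.

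For example, the free product of $H$ and seven infinite cyclic groups is admissible.

*Remark 3.1.* In an admissible group, $a^ib^jc^k=a^{i'}b^{j'}c^{k'}$ implies $(i,j,k)=(i',j',k')$. Indeed, $c^{k'-k}=b^{-j'}a^{i-i'}b^j$ is conjugate into $AB$, so $k=k'$. The rest follows from $A\cap B=1$.

*Remark 3.2.* Each inequality in $\mathcal A_2$ passes to any overgroup of $G$. The condition $\mathcal A_3$ passes to any overgroup in which non-conjugate elements of $G$ stay non-conjugate.

## 4. Polygon extensions

In this section and the next, $G$ is hyperbolic relative to $\mathcal P$, the groups $P_1,\dots,P_m$ ($m\ge3$) are distinct infinite cyclic members of $\mathcal P$, and $g\in G$. Integers $p_1,\dots,p_m\ge2$ are given such that $p_m=2$ and
$$\operatorname{gir}(P_i,P_{i+1})\ge2p_i\quad(i<m),\qquad \varepsilon:=m-2-\sum_{i=1}^m\frac1{p_i}>0.$$
By (R1), also $\operatorname{gir}(P_m,g^{-1}P_1g)\ge4=2p_m$. Put
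$$L=\langle\,G,t_1,\dots,t_m\mid t_i\text{ centralizes }P_i\,\rangle,\qquad \hat G=L/\langle\!\langle t_1\cdots t_mg^{-1}\rangle\!\rangle,$$
and let $\hat P_i=P_i\times\langle t_i\rangle$. Let $\theta\colon\hat G\to\mathbb Z^m/\mathbb Z(1,\dots,1)$ be the homomorphism that kills $G$ and sends $t_i$ to the $i$th basis vector.

**Proposition 4.1.** *The groups $G$ and $\hat P_i$ embed in $\hat G$.*

*Proof.* Take copies $G^{[0]},\dots,G^{[m-1]}$ of $G$, and impose the relations
$$x^{[i-1]}=x^{[i]}\quad(x\in P_i,\ 1\le i<m),\qquad x^{[m-1]}=(gxg^{-1})^{[0]}\quad(x\in P_m).$$
The resulting group is the direct limit of an $m$-gon of groups with trivial face group. At its vertices, the coset graphs of the edge groups have girths at least $2p_1,\dots,2p_m$. Since $\varepsilon>0$, the polygon is non-positively curved, so the vertex groups embed in the limit ([St]; [BH, II.12.28]).

Form the HNN extension of the limit with stable letters $s_1,\dots,s_{m-1}$, where $s_iu^{[0]}s_i^{-1}=u^{[i]}$ for $u\in G$. Put $s_0=1$ and $s_m=g^{[0]}$. Then $s_{i-1}^{-1}s_i$ centralizes $P_i^{[0]}$, and the product of these $m$ elements is $g^{[0]}$. Hence $u\mapsto u^{[0]}$, $t_i\mapsto s_{i-1}^{-1}s_i$ defines a homomorphism of $\hat G$ that is injective on $G$. The assertion about $\hat P_i$ follows by applying $\theta$. ∎

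Define a $2$-complex $Y$ with an action of $\hat G$ as follows.

- The vertices are the cosets $hG$, $h\in\hat G$.
- The *$t_i$-edges* are the cosets $hP_i$. The edge $hP_i$ goes from $hG$ to $ht_iG$.
- For each $h\in\hat G$ there is a face with boundary edges $hP_1,\ ht_1P_2,\ \dots,\ ht_1\cdots t_{m-1}P_m$.

The kernel of $L\to\hat G$ acts freely on the Bass–Serre tree of $L$ by Proposition 4.1, and the quotient is the $1$-skeleton of $Y$. The faces are attached along loops corresponding to the conjugates of the relator. Thus $Y$ is simply connected. The action is free on faces and preserves the directions of edges.

At the vertex $G$, the outgoing $t_i$-edges are $uP_i$ and the incoming ones are $ut_i^{-1}P_i$, where $u\in G$. The link of this vertex is a disjoint union of graphs $\Lambda_1,\dots,\Lambda_m$. The vertices of $\Lambda_i$ are the incoming $t_i$-edges and the outgoing $t_{i+1}$-edges, with indices taken modulo $m$.

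- For $i<m$, the corners join $ut_i^{-1}P_i$ to $uP_{i+1}$, so $\Lambda_i\cong\Gamma(P_i,P_{i+1})$.
- In $\Lambda_m$, the corners join $ut_m^{-1}P_m$ to $ug^{-1}P_1$, so $\Lambda_m\cong\Gamma(P_m,g^{-1}P_1g)$.

The same notation is used at every vertex. Make each face a hyperbolic $m$-gon with angle $\pi/p_i$ at its corner in $\Lambda_i$. The link condition holds, so $Y$ is a complete CAT($-1$) space [BH, II.5]. An edge path that enters and leaves each of its vertices through different graphs $\Lambda_i$ is a geodesic.

**Proposition 4.2.** *Every element of finite order in $\hat G$ is conjugate into $G$. Elements of $G$ that are conjugate in $\hat G$ are conjugate in $G$.*

*Proof.* An element of finite order fixes a point of $Y$, and hence a vertex.

Suppose $u$ and $h^{-1}uh$ are nontrivial elements of $G$. Then $u$ fixes the geodesic from $G$ to $hG$. This geodesic misses the open faces, so it is an edge path. Accordingly $h=u_0\tau_1u_1\cdots\tau_ku_k$ with $u_j\in G$, where each $\tau_j$ is some $t_i^{\pm1}$ and the conjugate of $u$ by the prefix preceding $\tau_j$ lies in the corresponding $P_i$. That conjugate commutes with $\tau_j$. So all $\tau_j$ can be deleted from $h$ without changing $h^{-1}uh$. ∎

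A word in letters from $G,\hat P_1,\dots,\hat P_m$ determines an edge path in $Y$ starting at $G$. A letter from $G$ contributes no edges. A letter $t_i^kx$ with $x\in P_i$, read after a prefix $h$, contributes the $|k|$ edges of the path through $hG,ht_i^{\pm1}G,\dots,ht_i^kG$. At each intermediate vertex of this segment, the path passes between $\Lambda_i$ and $\Lambda_{i-1}$.

Let $\Delta$ be a disc diagram, possibly singular, for a nontrivial closed edge path in $Y$, with the least possible number $T$ of faces. It is reduced, so the links of its vertices immerse in the links of $Y$. If the boundary path passes $j$ times through a vertex $v$, and the angle sum at $v$ is $\pi\omega$, put $\kappa(v)=2-j-\omega$. Euler's formula gives
$$\sum_v\kappa(v)=2+\varepsilon T.\tag{4.1}$$
Here $\kappa(v)\le0$ unless $j=1$. If $j=1$, the link of $v$ in $\Delta$ is connected, so the two boundary edges at $v$ belong to the same $\Lambda_i$.

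**Proposition 4.3.** *The group $\hat G$ is hyperbolic relative to the family $\hat{\mathcal P}$ obtained from $\mathcal P$ by replacing each $P_i$ with $\hat P_i$.*

*Proof.* By (R3), $L$ is hyperbolic relative to $\hat{\mathcal P}$. Choose a finite relative presentation of $L$ with $g\in X\subset G$, and let $K$ be its isoperimetric constant. Adding the relator $t_1\cdots t_mg^{-1}$ gives a presentation of $\hat G$.

Let $W$ be trivial in $\hat G$, and let $\Delta$ be a minimal diagram for its path, with $T$ faces. A vertex intermediate in the segment of a single letter cannot have $j=1$. Hence at most $|W|$ vertices have positive curvature, each at most $1$. By (4.1), $T\le|W|/\varepsilon$.

If $T>0$, some face has an edge on the boundary path. Inverting $W$ if necessary, assume that this edge is traversed positively, within a letter $z\in\hat P_i$. Let the face be the one indexed by $f\in\hat G$, so that the edge is $ft_1\cdots t_{i-1}P_i$. Then $z$ can be written in $\hat P_i$ as $z't_iz''$, in such a way that the prefix ending with $z'$ equals $ft_1\cdots t_{i-1}$. Replace the middle letter $t_i$ by
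$$t_{i-1}^{-1}\cdots t_1^{-1}\,g\,t_m^{-1}\cdots t_{i+1}^{-1}.$$
This uses one relator, lengthens the word by at most $m+1$, and pushes its path across the face.

After $T$ such steps, the path is null-homotopic in the $1$-skeleton of $Y$, so the word is trivial in $L$. Therefore
$$\operatorname{Area}(W)\le T+K\bigl(|W|+(m+1)T\bigr),$$
which is linear in $|W|$. ∎

## 5. Estimating lemmas

This section shows that the relevant parts of $\mathcal A_2$ and $\mathcal A_3$ pass to the groups $\hat P_i$. The two girth estimates share the following preparation.

Suppose $\operatorname{gir}(\hat P_1,\hat P_2)<2p_1$. Take a relation $W=x_1y_1\cdots x_ky_k=1$ with $k<p_1$ and with nontrivial $x_i\in\hat P_1$, $y_i\in\hat P_2$, and regard $W$ as a cyclic word. Not all its letters lie in $G$. Hence its path is nontrivial, and it consists of $t_1$-edges and $t_2$-edges.

Define the *weight* of a passage of this path through a vertex as the number of junctions between consecutive letters of $W$ that separate the arriving edge from the departing one. The total weight is $2k$. A passage inside a letter has weight $0$.

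At a passage of weight $l>0$, the two edges come from letters separated by an alternating product $w$ of $l-1$ nontrivial letters from $P_1$ and $P_2$. The weight is even exactly when both edges are $t_i$-edges for the same $i$. In that case, after a translation, the two edges correspond to the cosets $P_i$ and $wP_i$. These cosets are joined in $\Gamma(P_1,P_2)$ by a non-backtracking path of length $l<2p_1$, so they are distinct. Thus the path of $W$ never backtracks.

A minimal diagram $\Delta$ for this path therefore has no vertices of degree $1$. Either $\Delta$ is a disc, or it contains at least two discs, each attached to the rest of $\Delta$ at a single vertex. In the first case let $E=\Delta$. In the second case choose one of these discs, $E$, whose boundary vertices other than the attaching one have total weight at most $k$. Call a boundary vertex of $E$ *free* if it is not the attaching vertex. The path passes exactly once through each free vertex.

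A boundary vertex of $E$ has *type $i$* if its link in $E$ maps into $\Lambda_i$. On the boundary, a $t_1$-edge joins types $m$ and $1$, and a $t_2$-edge joins types $1$ and $2$. So vertices of type $1$ alternate with vertices of type $2$ or $m$, which will be called *turns*. Let there be $n$ turns.

A free vertex has positive weight, and a free turn has weight at least $2$. Hence:

$(*)$ The free vertices have total weight at least $3n$ if $E=\Delta$, and at least $3n-2$ otherwise.

From now on $\kappa$ is computed in $E$. By (4.1), the sum of $\kappa$ over the boundary vertices of $E$ is greater than $2$. The graphs $\Lambda_i$ are bipartite, so a vertex of type $i$ whose two boundary edges are of the same kind has an even number of corners. This applies to all turns. Consequently
$$\kappa\le1-\frac1{p_i}\ \text{ at type }i,\qquad \kappa\le1-\frac2{p_i}\ \text{ if the two boundary edges are of the same kind.}\tag{5.1}$$

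**Estimating Lemma 1.** *If $m=4$ and $(p_1,\dots,p_4)=(3,2,2,2)$, then $\operatorname{gir}(\hat P_1,\hat P_2)\ge6$.*

*Proof.* Suppose not. By (5.1), $\kappa\le2/3$ at type $1$ and $\kappa\le0$ at turns. Hence $n\ge4$. By $(*)$ the total weight is at least $10$, whereas $2k\le4$. ∎

For the rest of the section, let $G$ be admissible, $m=3$,
$$(P_1,P_2,P_3)=(A,B,C),\qquad (p_1,p_2,p_3)=(5,5,2).$$
The setting is symmetric. The group $\hat G$ is also the polygon extension for $(C,B,A)$ and $g^{-1}$, with letters $t_3^{-1},t_2^{-1},t_1^{-1}$. This exchange preserves the conditions imposed on $A,B,C$, and also the condition $g\notin ABC$. So only one half of each of the next two statements needs proof.

**Estimating Lemma 2.** $\operatorname{gir}(\hat A,\hat B)\ge10$ *and* $\operatorname{gir}(\hat B,\hat C)\ge10$.

*Proof.* Suppose the first inequality fails, so that $k\le4$. By (5.1), $\kappa\le4/5$ at type $1$, $\kappa\le3/5$ at type $2$, and $\kappa\le0$ at type $3$. Hence $n\ge2$, and $(*)$ gives $n=2$.

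Some free turn has weight exactly $2$. Indeed, if $E=\Delta$, the two turns have total weight at most $6$. Otherwise the three free vertices have total weight at most $4$, so their weights are $1,2,1$.

Suppose this turn has type $2$. Then $w\in A\setminus\{1\}$. If the turn had only two corners, $w$ would equal $yzy'$ with $y,y'\in B$ and $z\in C$. Then $z$ would be conjugate into $AB$, hence trivial by $\mathcal A_3$. This gives $w\in A\cap B$, a contradiction. So there are at least four corners, and $\kappa\le1/5$.

Suppose it has type $3$. Then $w\in B\setminus\{1\}$. If the turn had only two corners, $w$ would equal $x\,gzg^{-1}x'$ with $x,x'\in A$ and $z\in C$. Again $z$ would be conjugate into $AB$, with the same contradiction. So there are at least four corners, and $\kappa\le-1$.

If the two turns have the same type, all four boundary edges of $E$ are of the same kind. The boundary curvature of $E$ is therefore bounded as follows.

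| Types of the turns | Vertices of type 1 | Turns | Total |
|---|---|---|---|
| $2,2$ | $6/5$ | $1/5+3/5$ | $2$ |
| $3,3$ | $6/5$ | $-1+0$ | $1/5$ |
| $2,3$ | $8/5$ | $\max\{1/5+0,\ 3/5-1\}$ | $9/5$ |

In no case does the total exceed $2$, a contradiction. ∎

**Proposition 5.1.** *If $g\notin ABC$, then $\hat A,\hat B,\hat C$ satisfy $\mathcal A_3$ in $\hat G$.*

*Proof.* Suppose $xy$ is conjugate to $z\ne1$, where
$$x=x_0t_1^k,\qquad y=t_2^ly_0,\qquad z=t_3^nz_0,\qquad x_0\in A,\ y_0\in B,\ z_0\in C.$$
Applying $\theta$ gives $k=l=-n$. The case $k=0$ is excluded by Proposition 4.2 and $\mathcal A_3$ for $G$. Replacing $x,y,z$ by their inverses if necessary, assume $k>0$. Since $t_1t_2=gt_3^{-1}$,
$$xy=x_0\,t_1^{k-1}\,g\,t_3^{-1}\,t_2^{k-1}\,y_0.$$

Consider the bi-infinite path determined by the powers of the word on the right. A step $t_1$ goes from $\Lambda_3$ to $\Lambda_1$, a step $t_3^{-1}$ from $\Lambda_3$ to $\Lambda_2$, and a step $t_2$ from $\Lambda_1$ to $\Lambda_2$. The only possible pairs of consecutive steps are
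$$t_1t_1,\quad t_1t_3^{-1},\quad t_3^{-1}t_2,\quad t_2t_2,\quad t_2t_1,\quad t_3^{-1}t_3^{-1}.$$
In each pair the path changes from one $\Lambda_i$ to another. So it is a geodesic, and it is the axis of $xy$.

The axis of $z$ consists of the edges $t_3^jC$, $j\in\mathbb Z$. Axes in a CAT($-1$) space are unique, so the axis of $xy$ is a translate of this line. In particular it contains only $t_3$-edges, whence $k=1$.

In such a translate, traversed backwards, an edge $eC$ is followed by $et_3^{-1}C$. In the axis of $xy$, the edge $eC$ with $e=x_0gt_3^{-1}$ is followed by $ey_0x_0gt_3^{-1}C$. Therefore $y_0x_0g\in C$, and $g\in ABC$. ∎

## 6. Lemma about deep fillings

**Lemma about deep fillings.** *Let $G$ be hyperbolic relative to $\mathcal P$, let $P,Q,Z$ be distinct members of $\mathcal P$, and let $p$ be a natural number. The following hold for all sufficiently deep fillings.*

(a) *If $\operatorname{gir}(P,Q)\ge2p$, then $\operatorname{gir}(\bar P,\bar Q)\ge2p$.*

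(b) *If no nontrivial element of $Z$ is conjugate into $PQ$, and $\bar Z$ is torsion-free, then no nontrivial element of $\bar Z$ is conjugate into $\bar P\bar Q$.*

(c) *If $G$ and the images of all members of $\mathcal P$ are torsion-free, then $\bar G$ is torsion-free.*

*Proof.* By (R5), all sufficiently deep fillings satisfy (R4) with the same constants $K,M,\delta$. Below, "bounded" means bounded independently of the filling. A letter of $\bar P$ with $\|x\|\le r$ is the image of a letter of $P$ with the same bound, and there are finitely many such letters.

(a) A shortest alternating relation between $\bar P$ and $\bar Q$ corresponds to a simple cycle in the coset graph. So all edges of its path in the Cayley graph are isolated. If its length is less than $2p$, its letters are bounded by (R4). Lift them to bounded letters of $P$ and $Q$, which are necessarily nontrivial. Their product lies in a fixed finite subset of $G$ and has trivial image. By (R5) it is trivial in $G$ once the filling is deep enough. This contradicts the hypothesis.

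(b) Suppose $xy=hzh^{-1}$ with $x\in\bar P$, $y\in\bar Q$ and $1\ne z\in\bar Z$. By (R1), no nontrivial power of $xy$ is conjugate into $\bar P$ or $\bar Q$. Thus $x,y\ne1$. Moreover, in the path labelled $(xy)^n$ the $\bar P$-edges lie in distinct cosets, and so do the $\bar Q$-edges.

Close this path by one labelled $hz^{-n}h^{-1}$, whose length $l$ does not depend on $n$. At least $n-l$ of the edges labelled $x$ are isolated, so
$$(n-l)\|x\|\le MK(2n+l).$$
Letting $n\to\infty$ gives $\|x\|\le2MK$. The same holds for $y$. Hence $xy$ is the image of an element $s$ of a fixed finite set $S\subset PQ$, and $s$ has infinite order.

Using (R2), enlarge $\mathcal P$ to a family $\mathcal P^+$ such that every element of $S$ is conjugate into a member. This family does not depend on the filling. Regard $\bar G$ as a filling for $\mathcal P^+$, with trivial kernels in the new members. If it is deep enough, (R5) applies to $\mathcal P^+$ too. By hypothesis, $s$ is conjugate into a member other than $Z$. Its image is then not conjugate to $z$, by (R1) in $\bar G$. This is a contradiction.

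(c) Suppose $\bar G$ has torsion. Let $U$ be a shortest word representing an element of prime order. Call this element $w$ and its order $q$. A finite group of isometries of a $\delta$-hyperbolic graph has an orbit of diameter bounded in terms of $\delta$ [BH, III.Γ.3.3]. Hence $|U|$ is bounded.

In the closed path labelled $U^q$, every edge labelled by a letter of a member $\bar R$ of the family is isolated. To see this, suppose two such edges lie in the same coset of $\bar R$. If they come from the same letter of $U$, a nontrivial power of $w$ is conjugate into the torsion-free group $\bar R$, which is impossible. Otherwise $U$ has the form $U_1xU_2x'U_3$ with $x,x'\in\bar R$, and for some $j$
$$U_1^{-1}w^jU_1\in xU_2\bar R.$$
Then $w^j$ is conjugate to an element of length at most $|U_2|+1<|U|$, so $w^j=1$. But then $xU_2x'\in\bar R$, and $U$ can be shortened.

Now (R4) gives $q\|x\|\le MKq|U|$ for every letter $x$ of $U$ outside $X^{\pm1}$. Thus $w$ is the image of an element of a fixed finite set $S\subset G$. Enlarge $\mathcal P$ for this set as in (b). The new members are torsion-free, and they embed in all sufficiently deep fillings. So $w$ is conjugate into a torsion-free subgroup, a contradiction. ∎

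## 7. Inductive Lemma 1

**Inductive Lemma 1.** *Let $G$ be admissible and $g\in G$.*

(a) *There is a morphism to an admissible group $G'$ in which the image of $g$ lies in $ABC$.*

(b) *There is a morphism to an admissible group $G'$ in which the image of $g$ is $d_1^nd_2^nd_3^nd_4^n$ for some natural $n$.*

*In both cases $G'$ may be chosen torsion-free if $G$ is torsion-free.*

*Proof.* In (a), assume $g\notin ABC$, since otherwise $G'=G$ will do. Form the polygon extension $\hat G$ for $A,B,C$ with parameters $(5,5,2)$. In (b), form it for $D_1,\dots,D_4$ with parameters $(3,2,2,2)$. The hypotheses of Section 4 follow from $\mathcal A_2$ and (R1), with $\varepsilon=1/10$ and $\varepsilon=1/6$ respectively.

The group $\hat G$ with the family $\hat{\mathcal P}$ satisfies $\mathcal A$. Indeed, $\mathcal A_1$ is Proposition 4.3. The conditions on the enlarged subgroups were proved in Section 5. The conditions on the other subgroups persist by Remark 3.2 and Propositions 4.1 and 4.2. If $G$ is torsion-free, so is $\hat G$, by Proposition 4.2.

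Let $e_i$ be the marked generator of $P_i$. Fill $\hat G$ using the subgroups $\langle t_ie_i^{-n}\rangle\le\hat P_i$ and trivial kernels in the other members. A given nontrivial element of $\hat P_i$ lies in such a subgroup for at most one $n$. So these fillings are sufficiently deep for all large $n$.

The quotient of $\hat P_i$ is infinite cyclic, generated by $e_i$. By (R5) and the lemma about deep fillings, the filled group is admissible, and it is torsion-free if $G$ is. In it, $g=t_1\cdots t_m=e_1^n\cdots e_m^n$. ∎

## 8. Inductive Lemma 2

**Inductive Lemma 2.** *Let $G$ be admissible, and let $g,h\in G$ be nontrivial. Put $m=2$ if $g$ has infinite order, and $m=4$ otherwise. There is a morphism to an admissible group $G'$ in which $h$ is a product of $m$ conjugates of $g$. If $G$ is torsion-free, so is $G'$.*

*Proof.* Let $r$ and $s$ be the orders of $g$ and $h$, and put
$$F=\langle\,q_0,\dots,q_m\mid q_0=q_1\cdots q_m,\ \ q_0^s=q_1^r=\dots=q_m^r=1\,\rangle,$$
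omitting the relations with infinite exponents. This is the group of a sphere with $m+1$ cone points or cusps. Its orbifold Euler characteristic is $-1+m/r+1/s$. Since $m/r$ is $0$ when $r=\infty$, and the general formula is $1-m+m/r+1/s$, the characteristic is negative for both choices of $m$. (The first expression is the case $m=2$.)

So $F$ is a Fuchsian group of finite covolume. The elements $q_i$ have the prescribed orders and generate the stabilizers of inequivalent elliptic or parabolic points. Distinct stabilizers of such points intersect trivially. Also, $F$ is hyperbolic relative to $\langle q_0\rangle,\dots,\langle q_m\rangle$, by [B] and (R2).

Let $G'$ be the HNN extension of $G*F$ with stable letters conjugating $q_0$ to $h$ and each of $q_1,\dots,q_m$ to $g$. Then $h$ is a product of $m$ conjugates of $g$.

By (R2), enlarge the family of $G$ so that $g$ and $h$ are conjugate into members. By (R3), $G'$ is hyperbolic relative to this enlarged family. The added members can then be deleted by (R2). This proves $\mathcal A_1$.

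The group $G'$ splits as a graph of groups with two vertex groups, $G$ and $F$, each edge joining the two vertices. In its Bass–Serre tree, no nontrivial element fixes two edges at a vertex of type $F$. Hence $G$ is malnormal in $G'$, and Remark 3.2 gives $\mathcal A_2$ and $\mathcal A_3$. If $G$ is torsion-free, then $F$ is free and $G'$ is torsion-free. ∎

## 9. Proof of Theorem 1

Let $G_0$ be the free product of $H$ and seven infinite cyclic groups. Construct a sequence of morphisms of admissible groups
$$G_0\to G_1\to G_2\to\cdots$$
as follows. With each element of each $G_n$ associate two tasks, parts (a) and (b) of Inductive Lemma 1. With each pair of elements of each $G_n$ associate the task of Inductive Lemma 2.

There are countably many tasks. Schedule them diagonally, so that each is eventually performed on the images of the elements concerned. A task for a pair is skipped if one of the two images is trivial.

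Let $G$ be the direct limit. Since $H$ embeds in every $G_n$, it embeds in $G$. If $H$ is torsion-free, all $G_n$ may be chosen torsion-free, and then $G$ is torsion-free.

Property (2) and the existence part of (1) hold by construction. An equality $a^ib^jc^k=a^{i'}b^{j'}c^{k'}$ in $G$ already holds in some $G_n$, so Remark 3.1 gives uniqueness. In particular, $G$ is infinite.

Preimages of nontrivial elements of $G$ are nontrivial at every stage, and preimages of elements of infinite order have infinite order. This gives (4). Hence $G$ is simple.

Write $ba=a^ib^jc^k$. Then $k\ne0$, since $\operatorname{gir}(A,B)\ge10$ in every $G_n$. Thus $c^k\in\langle a,b\rangle$, and by (1) the subgroup $\langle a,b\rangle$ has finite index in $G$. An infinite simple group has no proper subgroup of finite index. This proves (3).

Finally, let $H$ be hyperbolic. Then every admissible group is hyperbolic, by (R2). Suppose a finite presentation is given, with marked words for $a,\dots,d_4$ and for the generators of $H$, and that the relations of $H$ hold in it. The following procedure halts exactly when these data define an admissible group.

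1. Run Papasoglu's algorithm [P], which halts exactly when the group is hyperbolic and then returns a hyperbolicity constant. With this constant one can solve the word problem, compute orders of elements, and decide torsion-freeness [BH, III.Γ.2–3].

2. Run the algorithm of Dahmani and Guirardel [DG2]. Its input is a finite presentation, a solution of the word problem, and finite generating sets of some subgroups. It halts exactly when the group is hyperbolic relative to these subgroups, and then returns finite presentations of them. Using the word problems in $H$ and $\mathbb Z$, check that $H$ and the seven infinite cyclic groups embed.

3. By (R1), each of the seven cyclic subgroups is now the centralizer of its generator. So a failure of $\mathcal A_2$ or $\mathcal A_3$ amounts to the solvability of one of finitely many explicit systems of equations and inequations with constants. This is decidable in hyperbolic groups [DG1].

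To perform a task, enumerate all finite presentations obtained from that of $G_n$ by adding generators and relators, including a relation that fulfils the task. Run the procedure on all of them in parallel. Take as $G_{n+1}$ the first group found to be admissible, requiring it also to be torsion-free if $H$ is. The inductive lemmas guarantee that this search ends.

With these choices $G$ has a recursively enumerable presentation. Given a word $W$ in $a$ and $b$, enumerate the consequences of the relations until one of the form $W=a^ib^jc^k$ appears. By (1) this happens, and $W=1$ if and only if $i=j=k=0$. ∎

## 10. Proof of Theorem 2

By Itô's theorem [I], a product of two abelian subgroups is metabelian. So it is not an infinite simple group.

Suppose $G=\langle a\rangle\langle b\rangle\langle c\rangle$ is infinite and $1$-boundedly simple. By the first assertion, $a,b,c\ne1$. One of the three factors is infinite, and all nontrivial elements of $G$ have the same order. Hence $G$ is torsion-free.

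For each $n\ge1$, the element $a^n$ is conjugate to $c^{\pm1}$. Write the conjugating element as $a^ib^{j_n}c^k$. The outer factors cancel, leaving
$$a^n=b^{j_n}c^{\pm1}b^{-j_n}.$$
Put $p=j_2-j_1$ and $q=j_3-j_1$. Then $u=b^p$ conjugates $a$ to $a^{\pm2}$, and $v=b^q$ conjugates $a$ to $a^{\pm3}$. In particular $p,q\ne0$.

Since $u$ and $v$ lie in one cyclic group, either $u^{|q|}=v^{|p|}$ or $u^{|q|}v^{|p|}=1$. Conjugating $a$ by these elements gives
$$2^{|q|}=3^{|p|}\qquad\text{or}\qquad 2^{|q|}3^{|p|}=1.$$
Both are impossible. ∎

## References

[AGM] I. Agol, D. Groves, J. F. Manning, *Residual finiteness, QCERF and fillings of hyperbolic groups*, Geom. Topol. 13 (2009).

[B] B. H. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).

[BH] M. R. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[CK] D. Carter, G. Keller, *Bounded elementary generation of $SL_n(\mathcal O)$*, Amer. J. Math. 105 (1983).

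[D] F. Dahmani, *Combination of convergence groups*, Geom. Topol. 7 (2003).

[DG1] F. Dahmani, V. Guirardel, *Foliations for solving equations in groups: free, virtually free, and hyperbolic groups*, J. Topol. 3 (2010).

[DG2] F. Dahmani, V. Guirardel, *Presenting parabolic subgroups*, Algebr. Geom. Topol. 13 (2013).

[GG] Ś. R. Gal, J. Gismatullin, *Uniform simplicity of groups with proximal action*, Trans. Amer. Math. Soc. Ser. B 4 (2017).

[GM] D. Groves, J. F. Manning, *Dehn filling in relatively hyperbolic groups*, Israel J. Math. 168 (2008).

[I] N. Itô, *Über das Produkt von zwei abelschen Gruppen*, Math. Z. 62 (1955).

[Mi] A. Minasyan, *Groups with finitely many conjugacy classes and their automorphisms*, Comment. Math. Helv. 84 (2009).

[M1] A. Muranov, *Diagrams with selection and method for constructing boundedly generated and boundedly simple groups*, Comm. Algebra 33 (2005); arXiv:math/0404472.

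[M2] A. Muranov, *On torsion-free groups with finite regular file bases*, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0504438.

[O1] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).

[O2] D. Osin, *Elementary subgroups of relatively hyperbolic groups and bounded generation*, Internat. J. Algebra Comput. 16 (2006).

[O3] D. Osin, *Relative Dehn functions of amalgamated products and HNN-extensions*, Contemp. Math. 394 (2006).

[O4] D. Osin, *Peripheral fillings of relatively hyperbolic groups*, Invent. Math. 167 (2007).

[O5] D. Osin, *Small cancellations over relatively hyperbolic groups and embedding theorems*, Ann. of Math. 172 (2010).

[P] P. Papasoglu, *An algorithm detecting hyperbolic groups*, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 25 (1996).

[St] J. R. Stallings, *Non-positively curved triangles of groups*, in: Group theory from a geometrical viewpoint, World Scientific, 1991.
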